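\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Symbolic dynamics of solutions to the Navier-Stokes equations for a dense set of discretely self-similar initial values in $L^2_{loc}(\R^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\lambda>1$ we find a dense set of $\lambda$-discretely self-similar velocities in $L^2_{loc}(\R^3)$ for which a suitable solution of the unforced Navier-Stokes equations can be prescribed independently at each scale $\lambda^k$, $k\in\Z$. For such an initial value the scaling, acting on a compact set of solutions, has the full shift on $[-1,1]^\Z$ as a factor, and every periodic sequence comes from a discretely self-similar solution. In particular there is a continuum of discretely self-similar solutions for each of the factors $\lambda,\lambda^2,\dots$

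\noindent{\bf keywords:} Navier-Stokes equations, non-uniqueness, discretely self-similar solutions
\end{abstract}

\section{Introduction}

We are concerned with the set of all solutions in $Q=\R^3\times(0,+\infty)$ of
\begin{align}
\nabla\cdot u&=0,\label{1.1}\\
\partial_tu+(u\cdot\nabla)u-\Delta u&=-\nabla p,\label{1.2}
\end{align}
which satisfy
\begin{equation}\label{1.3}
u=u_0\quad\text{on}\quad\R^3\times\{0\}
\end{equation}
for one given $u_0$. The equations are invariant under $u\mapsto u_\lambda$, where $u_\lambda(x,t)=\lambda u(\lambda x,\lambda^2t)$. A field with $u_\lambda=u$ for some $\lambda>1$ is called discretely self-similar ($\lambda$-DSS). If $u_0$ is $\lambda$-DSS, then $u\mapsto u_\lambda$ maps the solutions of \eqref{1.1}--\eqref{1.3} onto themselves, and the $\lambda$-DSS solutions are the fixed points of this map.

The existence of a fixed point is well understood. Large self-similar solutions were found by Jia and \v Sver\'ak \cite{JS14}, and DSS solutions by Tsai \cite{Tsai} and, for $u_0\in L^{3,\infty}$, by Bradshaw and Tsai \cite{BT17}. Chae and Wolf \cite{CW} obtained a DSS solution for every DSS initial value in $L^2_{loc}(\R^3)$. Solutions for these data with the local energy inequality of Caffarelli, Kohn and Nirenberg \cite{CKN} were then constructed in \cite{BT19,FL}. All these proofs are topological. They do not tell whether the fixed point is unique, or what else the scaling does on the set of solutions.

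Jia and \v Sver\'ak \cite{JS15} showed that, under spectral assumptions, an unstable self-similar solution leads to non-uniqueness. Albritton, Bru\'e and Colombo carried this out with a force \cite{ABC22}, and moved their example into bounded domains by gluing \cite{ABC23}. Hou, Wang and Yang \cite{HWY} gave a computer-assisted proof that an unstable self-similar solution exists without force; see also \cite{GYSHA}, and \cite{CIJP} for flows without swirl. Hou, Qin, Song and Zhang \cite{HQSZ} proved non-uniqueness of Leray-Hopf solutions analytically, by a cascade through swirls of geometrically increasing size. In these unforced examples the initial value is a particular one with a single singular point, and the solutions form a continuum issuing from that point. They do not provide many DSS solutions with the same initial value.

Here we show that, for every $\lambda>1$, arbitrarily near to every initial value admitted in \cite{CW}, the scaling dynamics contains a full shift with a continuum of symbols.

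We write $B_R$ for the ball of radius $R$ about the origin, and $Q_R=B_R\times(0,R^2)$. For $2\le q<3$ let $L^q_{\lambda-DSS,\sigma}$ be the space of solenoidal $\lambda$-DSS fields in $L^q_{loc}(\R^3)$, with the norm of $L^q(B_1)$. The energy space is $V^2=L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$. The space $L^2_{loc}(\overline Q)$ carries the seminorms of $L^2(Q_R)$, $R>0$.

\begin{defin}[Suitable solution with scale invariant bounds]\label{def1.1}
Let $u_0\in L^2_{\lambda-DSS,\sigma}$ and $N>0$. We say that $u\in\mathcal S(u_0,N)$ if there is a pressure $p$ such that
\begin{itemize}
\item[1.] for all $R>0$,
\[
\frac1R\esssup_{0<t<R^2}\int_{B_R}|u|^2dx+\frac1R\int_{Q_R}|\nabla u|^2dxdt+\frac1{R^2}\int_{Q_R}|p|^{3/2}dxdt\le N;
\]
\item[2.] \eqref{1.1}, \eqref{1.2} hold in the sense of distributions in $Q$;
\item[3.] $u(t)\to u_0$ in $L^2(B_R)$ as $t\to0^+$, for all $R>0$;
\item[4.] in the sense of distributions in $Q$,
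\[
(\partial_t-\Delta)\frac{|u|^2}2+|\nabla u|^2+\nabla\cdot\Big(\Big(\frac{|u|^2}2+p\Big)u\Big)\le0 .
\]
\end{itemize}
\end{defin}

By the usual compactness of suitable solutions, $\mathcal S(u_0,N)$ is a compact subset of $L^2_{loc}(\overline Q)$. The map $u\mapsto u_\lambda$ is a homeomorphism of this set.

\begin{thm}\label{thm1.2}
Let $\lambda>1$ and $2\le q<3$. There is a dense set of $u_0\in L^q_{\lambda-DSS,\sigma}$ for each of which there exist $N>0$ and a continuous affine functional $\Theta:L^2_{loc}(\overline Q)\to\R$ with the following property. For every sequence $(s_k)\in[-1,1]^\Z$ there is $u\in\mathcal S(u_0,N)$ such that
\begin{equation}\label{1.4}
\Theta(u_{\lambda^k})=s_k\qquad\forall\,k\in\Z .
\end{equation}
If $(s_k)$ has period $n$, then $u$ can be chosen $\lambda^n$-DSS.
\end{thm}

\begin{cor}\label{cor1.3}
For the initial values of Theorem \ref{thm1.2} the following holds.
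\begin{itemize}
\item[1.] For every $n\in\N$ there is a continuum of solutions in $\mathcal S(u_0,N)$ which are $\lambda^n$-DSS and not $\lambda^j$-DSS for $1\le j<n$. There is also a continuum of solutions which are not $\lambda^j$-DSS for any $j\in\N$.
\item[2.] The map $u\mapsto u_\lambda$ has infinite topological entropy on $\mathcal S(u_0,N)$.
\item[3.] Every stationary process with values in $[-1,1]$ is the law of $(\Theta(u_{\lambda^k}))_{k\in\Z}$ under a probability measure on $\mathcal S(u_0,N)$ which is invariant under $u\mapsto u_\lambda$.
\end{itemize}
\end{cor}

\begin{rem}
1. Our initial values are smooth except at the origin and at the points $\lambda^kx_0$, $k\in\Z$, where $|x_0|=1$. Near each of these points they equal a translate of the homogeneous field of \cite{HWY}. Hence they do not belong to $L^{3,\infty}(\R^3)$. They lie in the range where the $L^2_{loc}$ existence theory is needed.

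2. The result has limits. It does not decide whether DSS solutions are regular for $t>0$, nor whether non-uniqueness is generic in the sense of Baire. The instability is not proved here but taken from \cite{HWY} (Theorem \ref{thm2.1} below), and so the theorem rests on that computer-assisted result.
\end{rem}

The proof couples infinitely many local problems, one at each point $\lambda^kx_0$, to a single global weak solution. The local problems follow the construction of unstable solutions in \cite{JS15,ABC22,HWY}, and the splitting into inner and outer equations is in the spirit of \cite{ABC23}. The difference is that our outer flow is large, and is not known to be smooth, unique or stable. We therefore let the local problems see only a truncation of it, find a fixed point of the whole system, and show afterwards by $\varepsilon$-regularity that the truncation is inactive. The use of Schauder's theorem with a mollification respecting the scaling comes from \cite{CW}. The subtraction of a small background field carrying the initial value comes from \cite{BT17}.

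\section{Solutions of the localized problem near an unstable self-similar solution}

We set $w\odot w'=w\otimes w'+w'\otimes w$ and $(\nabla\cdot F)_i=\partial_jF_{ij}$. The Leray projection is $\PP$, the Riesz transforms are $R_i$, and $\|\cdot\|_r$ is the norm of $L^r(\R^3)$.

\begin{thm}[{\cite[Theorem 2, Propositions 1 and 2]{HWY}}]\label{thm2.1}
There exist a solenoidal field $a\in C^\infty(\R^3\setminus\{0\})$, homogeneous of degree $-1$, a smooth solenoidal field $U$ with $\nabla U\in L^2$ and $U(x)=a(x)+O(|x|^{-2})$ as $|x|\to\infty$, a number $\mu>0$ and a solenoidal field $E\in W^{1,2}(\R^3)\setminus\{0\}$ such that
\[
\bar u(x,t)=t^{-1/2}U(x/\sqrt t),\qquad e(x,t)=t^{\mu-1/2}E(x/\sqrt t)
\]
satisfy in $Q$
\[
\partial_t\bar u-\Delta\bar u+\PP\nabla\cdot(\bar u\otimes\bar u)=0,\qquad
\partial_te-\Delta e+\PP\nabla\cdot(\bar u\odot e)=0 .
\]
\end{thm}

Thus $\bar u$ is a self-similar local Leray solution with initial value $a$. By \cite[Theorem 4.1]{JS14} every such solution satisfies $|\nabla^j(U-e^\Delta a)|\le c_j(1+|x|)^{-3-j}$ for all $j\ge0$. With $d=|x|+\sqrt t$ and $\bar p$ the pressure of $\bar u$, this gives
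\begin{equation}\label{2.1}
|\nabla^j\bar u|+d^2|\nabla^j\partial_t\bar u|\le c_jd^{-1-j},\qquad|\bar p|+d|\nabla\bar p|\le cd^{-2}.
\end{equation}

Let $0<\rho<1$. Take $\eta\in C^\infty_c(B_\rho)$ equal to $1$ near $\overline B_{\rho/2}$. Let $\mathcal B$ be Bogovskii's right inverse of the divergence on $B_\rho\setminus\overline B_{\rho/2}$, see \cite[Section III.3]{Galdi}. We obtain both from the case $\rho=1$ by dilation, and define
\[
\bar a=\eta\bar u-\mathcal B(\nabla\eta\cdot\bar u),\qquad\bar q=\eta\bar p,\qquad a_\rho=\eta a-\mathcal B(\nabla\eta\cdot a).
\]
The field $\bar a$ is solenoidal, is supported in $B_\rho$, equals $\bar u$ on $B_{\rho/2}$, and tends to $a_\rho$ in $L^2$ as $t\to0^+$. Moreover $\|a_\rho\|_q=c\rho^{3/q-1}$ for $q<3$, with $c$ independent of $\rho$.

By \eqref{2.1}, the pair $(\bar a,\bar q)$ solves \eqref{1.2} with a bounded force $f_0$ supported in $\overline B_\rho\setminus B_{\rho/2}$. Put $F_0=\nabla\Delta^{-1}f_0$. Then, for $0<t\le1$,
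\begin{gather}
\partial_t\bar a-\Delta\bar a+\nabla\cdot(\bar a\otimes\bar a)+\nabla\bar q=\nabla\cdot F_0,\label{2.2}\\
|\bar a|\le cd^{-1},\quad|\nabla\bar a|+|\bar q|\le cd^{-2},\quad|\bar a-\bar u|\le c,\quad\|\bar a(t)\|_2+\|F_0(t)\|_2\le c.\label{2.3}
\end{gather}
From now on constants may depend on $\rho$. They never depend on the time $T$ introduced next.

Lemma \ref{lem2.3} below will fix two exponents with
\begin{equation}\label{2.4}
0<\beta<\min\{\mu,\tfrac14\},\qquad5<m<\min\Big\{6,\frac5{1-2\beta}\Big\}.
\end{equation}
For $0<T\le1$ let $Z$ be the Banach space of solenoidal fields on $\R^3\times(0,T)$ with finite norm
\[
\|y\|_Z=\esssup_{0<t<T}t^{-\beta}\Big(t^{-\frac14}\|y(t)\|_2+t^{\frac12-\frac3{2m}}\|y(t)\|_m\Big).
\]
Fix $\varphi\in C_c^\infty(\R^3\times(0,1))^3$ with $\int\!\!\int\varphi\cdot e\,dxdt=1$, and set
\[
\ell(w)=T^{-2-\beta}\int\!\!\!\int\varphi\Big(\frac x{\sqrt T},\frac tT\Big)\cdot w(x,t)\,dxdt,\qquad e_T=T^{\beta-\mu}e .
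\]
A change of variables shows that
\begin{equation}\label{2.5}
\ell(e_T)=1,\qquad|\ell(w)|\le c\|w\|_Z,\qquad|\ell(w)|\le cT^{\frac12-\beta}\|w\|_{L^\infty}.
\end{equation}
Since $\mu>\beta$ and $E\in L^2\cap L^6$, we also have $\|e_T\|_Z\le c_E:=\|E\|_2+\|E\|_m$.

For $K>0$ let $\mathcal C$ be the set of measurable $g:B_\rho\times(0,T)\to\R^3$ with $|g|\le K$. We give it the topology of $L^2$, and extend its elements by zero. They play the role of the flow surrounding the singular point.

\begin{thm}\label{thm2.2}
Given $\rho$ and $K$, there is $T_0>0$ such that for $0<T\le T_0$, $g\in\mathcal C$ and $s\in[-1,1]$ there is $y=y[g,s]\in Z\cap V^2(\R^3\times(0,T))$ which, with some pressure $\pi$, satisfies
\begin{gather}
\partial_ty-\Delta y+\nabla\cdot(y\otimes y)+\nabla\pi=-\nabla\cdot\big(F_0+\bar a\odot(y+g)\big),\label{2.6}\\
\ell(y+g)=s,\qquad\|y\|_Z\le c_E+1,\qquad\|\pi\|_{L^2(\R^3\times(0,T))}\le cT^{\frac14}.\label{2.7}
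\end{gather}
For fixed $s$, the map $g\mapsto y[g,s]$ is continuous from $\mathcal C$ to $Z$, and its range is relatively compact in $L^2(B_\rho\times(0,T))$.
\end{thm}

We first solve the linear problem. No hyperbolicity of $U$ is assumed.

\begin{lem}\label{lem2.3}
There are $\beta,m$ satisfying \eqref{2.4}, a number $r_0<\infty$, and for every $0<T\le1$ a linear operator $\mathcal G$ such that $y=\mathcal GF$ solves
\[
\partial_ty-\Delta y+\PP\nabla\cdot(\bar u\odot y+F)=0\quad\text{in}\quad\R^3\times(0,T)
\]
and
\begin{equation}\label{2.8}
\|\mathcal GF\|_Z\le c\,\Big\|\,t^{\frac14-\beta}\|F(t)\|_2\Big\|_{L^r((0,T),dt/t)},\qquad r\in\{r_0,\infty\},
\end{equation}
whenever the right-hand side is finite.
\end{lem}

\noindent{\bf Proof}: Put $\tau=\log t$, $y=t^{-1/2}Y(x/\sqrt t,\tau)$ and $F=t^{-1}\tilde F(x/\sqrt t,\tau)$. The homogeneous equation becomes autonomous, and defines a semigroup $S(\tau)$ on $L^2_\sigma$. Let $S_0(\tau)$ be the corresponding semigroup of the heat equation. It has norm $e^{-\tau/4}$.

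As $U$ is bounded, Duhamel's formula and the estimates of the heat kernel give, for $2\le m<6$ and $0<\tau\le2$,
\begin{equation}\label{2.9}
\|S(\tau)\PP\nabla\cdot\tilde F\|_m\le c\tau^{-\gamma}\|\tilde F\|_2,\qquad
\|S(1)Y\|_m\le c\|Y\|_2,
\end{equation}
where $\gamma=\frac54-\frac3{2m}<1$. Furthermore,
\[
S(1)Y-S_0(1)Y=-\int_0^1S(1-\sigma)\PP\nabla\cdot\big(U\odot S_0(\sigma)Y\big)\,d\sigma .
\]
For $\sigma>0$ the operator $S_0(\sigma)$ maps $L^2$ into $W^{1,2}$, and $U$ vanishes at infinity. Hence $Y\mapsto U\odot S_0(\sigma)Y$ is compact in $L^2$, and so is $S(1)-S_0(1)$. Consequently the spectrum of $S(1)$ in $\{|\zeta|\ge1\}$ consists of finitely many eigenvalues of finite multiplicity.

Choose $0<\beta<\min\{\mu,\frac14\}$ such that the circle $|\zeta|=e^\beta$ contains none of them, and then choose $m$ as in \eqref{2.4}. Let $P$ be the Riesz projection onto the part of the spectrum outside this circle. On its finite dimensional range $S(\tau)$ extends to a group, and for some $\delta>0$
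\[
\|S(\tau)(I-P)\|\le ce^{(\beta-\delta)\tau},\qquad\|S(-\tau)P\|\le ce^{-(\beta+\delta)\tau}\qquad(\tau\ge0).
\]
For $\tau\neq0$ define
\[
\Gamma(\tau)\tilde F=\mathbf 1_{\{\tau>0\}}S(\tau)\PP\nabla\cdot\tilde F-S(\tau-1)PS(1)\PP\nabla\cdot\tilde F .
\]
For $\tau\ge2$ this equals $S(1)S(\tau-2)(I-P)S(1)\PP\nabla\cdot\tilde F$. Thus \eqref{2.9} yields
\[
\|\Gamma(\tau)\tilde F\|_2+\|\Gamma(\tau)\tilde F\|_m\le c\,e^{\beta\tau-\delta|\tau|}(1+|\tau|^{-\gamma})\|\tilde F\|_2 .
\]
We set
\[
Y(\tau)=-\int_{-\infty}^{\log T}\Gamma(\tau-\sigma)\tilde F(\sigma)\,d\sigma .
\]
This function satisfies Duhamel's formula between any two times, so that $y$ solves the equation. Now $\|\tilde F(\tau)\|_2=t^{1/4}\|F(t)\|_2$, and $\|y\|_Z$ is the essential supremum of $e^{-\beta\tau}(\|Y\|_2+\|Y\|_m)$. Therefore \eqref{2.8} follows from H\"older's inequality, for any $r_0>1/(1-\gamma)$. \hfill$\Box$

\medskip
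\noindent{\bf Proof of Theorem \ref{thm2.2}}: Let
\[
F(y,g)=F_0+y\otimes y+(\bar a-\bar u)\odot y+\bar a\odot g,
\]
and consider the map
\[
\Phi(y)=\mathcal GF(y,g)+\big(s-\ell(g)-\ell(\mathcal GF(y,g))\big)e_T .
\]
Since $e_T$ solves the homogeneous linear equation, a fixed point of $\Phi$ solves \eqref{2.6}. By \eqref{2.5} it also satisfies $\ell(y+g)=s$.

Write $[F]=\esssup_{t<T}t^{1/4-\beta}\|F(t)\|_2$. Interpolation gives $\|y(t)\|_4\le t^{\beta-1/8}\|y\|_Z$. Together with \eqref{2.3} this shows
\begin{gather*}
[F_0]+[\bar a\odot g]\le c(1+K)T^{\frac14-\beta},\\
[y\otimes y']\le T^\beta\|y\|_Z\|y'\|_Z,\qquad[(\bar a-\bar u)\odot y]\le cT^{\frac12}\|y\|_Z .
\end{gather*}
By \eqref{2.5} and \eqref{2.8}, for small $T$ the map $\Phi$ is a contraction of the ball $\|y\|_Z\le c_E+1$, uniformly in $g$ and $s$. Let $y[g,s]$ be its fixed point.

The tensor $G=y\otimes y+F_0+\bar a\odot(y+g)$ obeys $\|G(t)\|_2\le ct^{\beta-1/4}$. So $y$ is the solution of the Stokes system with force $-\nabla\cdot G$ and initial value zero. It is bounded in $V^2$, its time derivative is bounded in $L^2_tW^{-1,2}_x$, and $\pi=R_iR_jG_{ij}$ satisfies \eqref{2.7}. The Aubin-Lions lemma gives the compactness.

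Finally let $g_j\to g$ in $\mathcal C$. We have $\|\bar a\odot(g_j-g)(t)\|_2\le cK$ and $t^{1/4-\beta}\in L^{r_0}((0,T),dt/t)$. By dominated convergence and \eqref{2.8} with $r=r_0$, it follows that $\mathcal G(\bar a\odot(g_j-g))\to0$ in $Z$. Also $\ell(g_j)\to\ell(g)$. As the contraction is uniform, $y[g_j,s]\to y[g,s]$ in $Z$. \hfill$\Box$

\medskip
We record that, by \eqref{2.4} and \eqref{2.7},
\begin{equation}\label{2.10}
\int_0^T\|y\|_m^m\,dt\le cT^{\frac52-\frac m2(1-2\beta)}\longrightarrow0\quad\text{as}\quad T\to0 .
\end{equation}

\section{Proof of Theorem \ref{thm1.2}}

There are four steps. We choose the initial value and split the equation. We solve a mollified and truncated system by a fixed point argument. We remove the mollification, and finally we remove the truncation.

\medskip
\noindent{\it 1. The initial value and the splitting.}
Fix $x_0$ with $|x_0|=1$. For a velocity $w$ put
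\[
w^{[k]}(x,t)=\lambda^{-k}w(\lambda^{-k}x-x_0,\lambda^{-2k}t),\qquad
w_{[k]}(x,t)=\lambda^kw(\lambda^k(x+x_0),\lambda^{2k}t).
\]
These operations are inverse to each other. In the first one we use the prefactor $\lambda^{-2k}$ for tensors and pressures, and $\lambda^{-3k}$ for forces.

Let $\rho$ be so small that the balls $\lambda^k(x_0+B_{8\rho})$, $k\in\Z$, are disjoint. Let $b_0$ be a solenoidal $\lambda$-DSS field, smooth away from the origin, which vanishes on $x_0+B_{4\rho}$. We take
\begin{equation}\label{3.1}
u_0=b_0+\sum_{k\in\Z}a_\rho^{[k]}.
\end{equation}
By Lemma \ref{lemA.1} these fields are dense in $L^q_{\lambda-DSS,\sigma}$. We keep $u_0$ fixed and put $K=c_*/(2\rho)$, with the constant $c_*$ of Theorem \ref{thmB.2}. Three parameters $\Lambda\ge1$, $0<\kappa<1$ and $T\le\min\{T_0,\rho^2,\frac12\}$ remain. The time $T$ is chosen last.

Let $W(t)=e^{\Lambda t\Delta}b_0$. Since $|b_0|\le c|x|^{-1}$ and $|\nabla b_0|\le c|x|^{-2}$, we have
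\begin{equation}\label{3.2}
|W|\le c\big(|x|+\sqrt{\Lambda t}\big)^{-1},\qquad|\nabla W|\le c\big(|x|+\sqrt{\Lambda t}\big)^{-2},
\end{equation}
with $c$ independent of $\Lambda$.

Let $\theta(t)$ be smooth and non-increasing, equal to $1$ for $t\le T$ and to $0$ for $t\ge(1+\kappa)T$. Set $t_k=\lambda^{2k}T$ and
\[
A=\sum_k(\theta\bar a)^{[k]},\qquad A'=\sum_k(\mathbf 1_{\{t>T\}}\theta\bar a)^{[k]},\qquad f=\sum_k(\theta'\bar a)^{[k]},
\]
where $f$ is scaled as a force. The terms of each sum have disjoint supports, and $A$ is smooth in $Q$.

Fix $(s_k)\in[-1,1]^\Z$. For $g=(g_k)\in\mathcal C^\Z$ put $y_k=y[g_k,s_k]$ and
\[
H_k=\theta F_0+(\theta^2-\theta)\bar a\otimes\bar a+\mathbf 1_{\{t\le T\}}\bar a\odot(y_k+g_k),\qquad H=\sum_kH_k^{[k]} .
\]
We look for a solenoidal $z$ with initial value $b_0$ such that
\begin{equation}\label{3.3}
\partial_tz-\Delta z+\nabla\cdot(z\otimes z)+\nabla p=-f-\nabla\cdot(H+A'\odot z)
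\end{equation}
and
\begin{equation}\label{3.4}
z_{[k]}=y_k+g_k\quad\text{on}\quad B_\rho\times(0,T),\qquad\forall\,k\in\Z .
\end{equation}
By \eqref{2.2},
\[
(\partial_t-\Delta)(\theta\bar a)+\nabla\cdot(\theta^2\bar a\otimes\bar a)+\nabla(\theta\bar q)
=\theta'\bar a+\nabla\cdot\big(\theta F_0+(\theta^2-\theta)\bar a\otimes\bar a\big).
\]
Hence \eqref{3.3} and \eqref{3.4} imply that $u=A+z$ solves \eqref{1.2} with the pressure $p+\sum_k(\theta\bar q)^{[k]}$.

We estimate the forces. From \eqref{2.3} and \eqref{2.7} we get $\|H_k(t)\|_2\le ct^{-1/4}(t/T)^\beta$, and $H_k(t)=0$ for $t\ge2T$. After scaling and summation,
\begin{equation}\label{3.5}
\|H(t)\|_2\le ct^{-\frac14}\sum_{2t_k\ge t}(t/t_k)^\beta\le ct^{-\frac14}.
\end{equation}
The field $f$ is solenoidal. As $\int|\theta'|dt=1$,
\begin{equation}\label{3.6}
\int_0^t\|f\|_2\,ds\le c\sum_{t_k<t}\lambda^{k/2}\le c\,(t/T)^{\frac14}.
\end{equation}
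The constants in \eqref{3.5} and \eqref{3.6} do not depend on $\Lambda$, $\kappa$, $T$, $g$ or $(s_k)$.

\medskip
\noindent{\it 2. The approximate system.}
For $M>0$ let $\mathcal V$ be the set of solenoidal fields $\tilde v$ on $Q$ with $\|\tilde v(t)\|_2\le Mt^{1/4}$ for almost all $t>0$. Then $\mathcal V\times\mathcal C^\Z$ is a closed convex subset of the Fr\'echet space $L^2_{loc}(\overline Q)\times L^2(B_\rho\times(0,T))^\Z$.

Fix $\varepsilon>0$. Given $(\tilde v,g)$ in this set, put $b=W+e^{\varepsilon t\Delta}\tilde v$ and solve
\begin{equation}\label{3.7}
\partial_tv-\Delta v+(b\cdot\nabla)v+\nabla p=-f-\nabla\cdot G,\qquad\nabla\cdot v=0,\qquad v(0)=0,
\end{equation}
where
\[
G=H+A'\odot(W+\tilde v)+W\otimes b+(\Lambda-1)\nabla W .
\]
For $z=W+v$ this is \eqref{3.3}, with the drift replaced by $b$ and the last $z$ replaced by $W+\tilde v$.

We have $|A'|\le ct^{-1/2}$, and $A'$ vanishes outside the time intervals $[t_k,(1+\kappa)t_k]$. Thus
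\[
\int_0^t\|A'\odot\tilde v\|_2^2\,ds\le c\kappa M^2\sum_{t_k<t}\sqrt{t_k}\le c\kappa M^2\sqrt t .
\]
By \eqref{3.2},
\[
\|W\otimes e^{\varepsilon t\Delta}\tilde v\|_2\le c\Lambda^{-\frac12}Mt^{-\frac14},\qquad\|W\|_4^2+\|\nabla W\|_2\le ct^{-\frac14}.
\]
On the support of the $k$-th term of $A'$ we have $|W|\le c\lambda^{-k}$, and this term has $L^2$ norm at most $c\lambda^{k/2}$. Therefore
\[
\int_0^t\|A'\odot W\|_2^2\,ds\le c\sum_{t_k<t}\lambda^{-k}t_k\le c\sqrt t .
\]

The drift $b$ is solenoidal, and bounded for $t\ge\delta>0$. We solve \eqref{3.7} from the value zero at time $\delta$ and let $\delta\to0$. This gives a solution which belongs to $V^2(\R^3\times(0,t))$ for every $t$. It is unique, because the $L^2$ norm of the difference of two solutions is non-increasing for $t>0$ and tends to zero as $t\to0^+$. The energy identity, \eqref{3.5}, \eqref{3.6} and the bounds above yield
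\[
\|v(t)\|_2^2+\int_0^t\|\nabla v\|_2^2\,ds\le c_1(\kappa+\Lambda^{-1})M^2\sqrt t+c_2(\Lambda)\sqrt{t/T},
\]
where $c_1$ does not depend on $\kappa$, $\Lambda$, $M$ or $T$. We now fix $\kappa$ and $\Lambda$ with $c_1(\kappa+\Lambda^{-1})\le\frac12$, and put $M^2=2c_2(\Lambda)T^{-1/2}$. Then
\begin{equation}\label{3.8}
\|v(t)\|_2^2+\int_0^t\|\nabla v\|_2^2\,ds\le M^2\sqrt t=c\sqrt{t/T}\qquad\forall\,t>0 .
\end{equation}
In particular $v\in\mathcal V$.

Let $\Pi$ be the nearest point projection of $\R^3$ onto $\overline B_K$. Define
\[
\mathcal T_\varepsilon(\tilde v,g)=(v,g'),\qquad g_k'=\Pi\big((W+v)_{[k]}-y_k\big)\quad\text{on}\quad B_\rho\times(0,T).
\]

{\it The range of $\mathcal T_\varepsilon$ is relatively compact, uniformly in $\varepsilon$.} On compact subsets of $Q$, equation \eqref{3.7} bounds $\partial_tv$ in $L^2_tW^{-1,3/2}_x$. Indeed, $e^{\varepsilon t\Delta}\tilde v\otimes v$ is bounded in $L^2_tL^{3/2}_x$, and the pressure is given by Riesz transforms. With \eqref{3.8}, which also controls small times, the Aubin-Lions lemma shows that $v$ stays in a compact subset of $L^2_{loc}(\overline Q)$. For each $k$, the compactness of the set of all $g'_k$ then follows from Theorem \ref{thm2.2}.

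{\it $\mathcal T_\varepsilon$ is continuous.} Let $(\tilde v^j,g^j)\to(\tilde v,g)$. By Theorem \ref{thm2.2}, $y_k^j\to y_k$ in $Z$ for each $k$. The series in \eqref{3.5} converges uniformly in $j$, so $H^j\to H$ in $L^2(\R^3\times(0,t))$ for all $t$. The drifts converge in $L^2_{loc}(Q)$, since the $\tilde v^j(t)$ are bounded in $L^2(\R^3)$. Every limit point of the $v^j$ therefore solves \eqref{3.7} and satisfies \eqref{3.8}. By uniqueness it equals $v$, and the convergence of $g_k'^{\,j}$ follows.

The Schauder-Tychonoff theorem gives a fixed point $(v^\varepsilon,g^\varepsilon)$ of $\mathcal T_\varepsilon$. If $(s_k)$ has period $n$, we apply it on the closed convex subset where $\tilde v$ is $\lambda^n$-DSS and $g_{k+n}=g_k$ for all $k$. The fields $W$, $A'$, $f$ and the mollification respect the scaling. By the uniqueness for \eqref{3.7}, $\mathcal T_\varepsilon$ maps this subset into itself.

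\medskip
\noindent{\it 3. Passing to the limit $\varepsilon\to0$.}
Along a sequence, $v^\varepsilon\to v$ in $L^2_{loc}(\overline Q)$ and $g^\varepsilon_k\to g_k$ for all $k$. Since
\[
\|e^{\varepsilon t\Delta}v^\varepsilon-v^\varepsilon\|_2\le\sqrt{\varepsilon t}\,\|\nabla v^\varepsilon\|_2,
\]
the $L^{10/3}$ bound implied by \eqref{3.8} shows that $W+v^\varepsilon$ and the drifts both converge to $z=W+v$ in $L^3_{loc}(Q)$. The pressures converge weakly in $L^{3/2}_{loc}(Q)$. The tensors $H^\varepsilon+A'\odot(W+v^\varepsilon)$ converge strongly in $L^2_{loc}(Q)$.

Hence $z$ solves \eqref{3.3}, $v$ satisfies \eqref{3.8}, and
\begin{equation}\label{3.9}
g_k=\Pi\big(z_{[k]}-y_k\big)\quad\text{on}\quad B_\rho\times(0,T).
\end{equation}
The approximate solutions satisfy the local energy equality in $Q$, as their drifts are locally bounded. By lower semicontinuity, $z$ satisfies the local energy inequality for \eqref{3.3}. In the notation of Appendix \ref{appB} this reads $\mathcal D(z)\le0$.

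Since $f$ and $W$ are solenoidal, the pressure is $p=R_iR_j(v_iv_j+G'_{ij})$, where
\[
G'=H+A'\odot z+W\otimes W+W\odot v .
\]
The estimates of Step 2 and the inequality $\|v\|_3^3\le c\|v\|_2^{3/2}\|\nabla v\|_2^{3/2}$ give
\begin{equation}\label{3.10}
\int_0^t\|G'\|_2^2\,ds\le c\,(t/T)^{\frac12},\qquad\int_0^t\|v\|_3^3\,ds\le c\,t^{\frac14}(t/T)^{\frac34}.
\end{equation}

\medskip
\noindent{\it 4. The truncation is inactive.}
We claim that \eqref{3.4} holds if $T$ is small, with a bound for $T$ which does not depend on $k$ or on $(s_k)$. The field $z_{\lambda^k}$ satisfies the same equations and estimates as $z$, with shifted sequences. So it suffices to take $k=0$. We translate $x_0$ to the origin and work in $D=B_{2\rho}\times(0,T)$.

In $D$ we have $A'=f=0$. For $j\ne0$ the force $\nabla\cdot H_j^{[j]}$ is supported in the $j$-th ball, and thus vanishes in $D$. Therefore $z$ and $y_0$ solve the Navier-Stokes equations in $D$ with the same force, namely the right-hand side of \eqref{2.6}. Their difference $\psi=z-y_0$ satisfies
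\[
\partial_t\psi-\Delta\psi+\nabla\cdot(\psi\otimes\psi+y_0\odot\psi)+\nabla(p-\pi_0)=0\quad\text{in}\quad D .
\]
As $y_0\in V^2\cap L^5$, Lemma \ref{lemB.1} gives $\mathcal D(\psi)=\mathcal D(z)\le0$.

Since $b_0$ vanishes on $B_{4\rho}$, we have $\psi(t)\to0$ in $L^2(B_{2\rho})$ as $t\to0^+$. All terms of the local energy inequality are integrable up to $t=0$. Hence the equation and the inequality remain valid on $B_{2\rho}\times(T-4\rho^2,T)$ when $\psi$, $y_0$ and $p-\pi_0$ are extended by zero for $t<0$.

The field $W$ is bounded in $D$. By \eqref{2.7}, \eqref{2.10}, \eqref{3.10} and H\"older's inequality,
\[
\int_D\big(|\psi|^3+|p-\pi_0|^{3/2}+|y_0|^m\big)\,dxdt\le cT^\sigma
\]
for some $\sigma>0$, with $c$ independent of $T$ and $(s_k)$. We fix $T$ so small that Theorem \ref{thmB.2} applies on the cylinder above, after scaling its radius $2\rho$ to $1$. Since $T\le\rho^2$, we obtain
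\[
|\psi|\le\frac{c_*}{2\rho}=K\quad\text{on}\quad B_\rho\times(0,T).
\]
Thus \eqref{3.9} reduces to \eqref{3.4}, and $u=A+z$ solves \eqref{1.1}, \eqref{1.2}.

It remains to check the stated properties of $u$. The field $A$ is smooth in $Q$, so Lemma \ref{lemB.1} gives $\mathcal D(u)=\mathcal D(z)\le0$. This is item 4 of Definition \ref{def1.1}. Item 3 follows from \eqref{3.1} and \eqref{3.8}, and from the convergence $A(t)\to\sum_ka_\rho^{[k]}$ in $L^2_{loc}$.

For item 1, note that by \eqref{2.3} the $k$-th terms of $A$ and of $\sum_k(\theta\bar q)^{[k]}$ contribute at most $c\lambda^k$ to the first two integrals, and $c\lambda^{2k}$ to the third. They meet $B_R$ only if $\lambda^k\le cR$. The contributions of $W$, $v$ and $p$ are bounded as required by \eqref{3.2}, \eqref{3.8} and \eqref{3.10}. So $u\in\mathcal S(u_0,N)$, with $N$ independent of $(s_k)$. In the periodic case $u$ is $\lambda^n$-DSS.

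Finally, we may assume that $T$ was taken so small that the test function in $\ell$ is supported in $B_{\rho/2}\times(0,T)$. Define
\[
\Theta(u)=\ell(u_{[0]}-\bar u).
\]
We have $(u_{\lambda^k})_{[0]}=u_{[k]}$, and on $B_{\rho/2}\times(0,T)$ this field equals $\bar u+y_k+g_k$ by \eqref{3.4}. Thus \eqref{2.7} gives $\Theta(u_{\lambda^k})=s_k$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor1.3}}: For the first assertion, use the sequences of minimal period $n$, and the non-periodic sequences.

Let $\mathcal K$ be the set of $u\in\mathcal S(u_0,N)$ with $|\Theta(u_{\lambda^k})|\le1$ for all $k$. It is compact and invariant. The map $u\mapsto(\Theta(u_{\lambda^k}))_k$ is continuous from $\mathcal K$ onto $[-1,1]^\Z$, and carries the scaling to the shift. The shift has infinite entropy, and entropy does not increase under factors. This proves the second assertion.

A shift invariant probability measure lifts to some probability measure on $\mathcal K$, since the map is a continuous surjection of compact metric spaces. Any limit point of the averages of this lift along the scaling is invariant and has the same image. This proves the third assertion. \hfill$\Box$

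\appendix
\section{Approximation of DSS fields}

\begin{lem}\label{lemA.1}
The fields \eqref{3.1} are dense in $L^q_{\lambda-DSS,\sigma}$ for $2\le q<3$.
\end{lem}

\noindent{\bf Proof}: Since $q<3$, the norm of this space is equivalent to the $L^q$ norm on any annulus $B_{\lambda r}\setminus B_r$. The group $(0,\infty)\times SO(3)$ acts on the space strongly continuously by
\[
w\mapsto\nu\,O^{-1}w(\nu O\,\cdot).
\]
Average a given $w$ against a smooth probability density concentrated near the identity. The result $w'$ is close to $w$. Derivatives of $w'$ along the generators of the action fall on the density. These generators span the tangent space at each $x\ne0$, so $w'$ is smooth away from the origin.

Near $x_0$ write $w'=\nabla\times\Psi$, with $\Psi$ smooth and $\Psi(x_0)=0$. Let $\chi\in C_c^\infty(x_0+B_{8\rho})$ be equal to $1$ on $x_0+B_{4\rho}$, with $|\nabla\chi|\le c/\rho$. The field $\nabla\times(\chi\Psi)$ is bounded uniformly in $\rho$, so its $L^q$ norm is $O(\rho^{3/q})$. Subtract this field and all its images under the scaling from $w'$, and call the result $b_0$. Then $b_0$ has the properties required in \eqref{3.1}. As $\|a_\rho\|_q=c\rho^{3/q-1}$, the field \eqref{3.1} tends to $w'$ as $\rho\to0$. \hfill$\Box$

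\section{The local energy inequality for perturbed solutions}\label{appB}

On an open subset of space-time, consider solenoidal $w\in V^2_{loc}$ with
\begin{equation}\label{B.1}
\partial_tw-\Delta w+\nabla\cdot(w\otimes w)+\nabla p=h,
\end{equation}
where $p\in L^{3/2}_{loc}$ and $h$ is locally in $L^2_tW^{-1,2}_x$. To such a solution we associate the distribution
\[
\mathcal D(w)=(\partial_t-\Delta)\frac{|w|^2}2+|\nabla w|^2+\nabla\cdot\Big(\Big(\frac{|w|^2}2+p\Big)w\Big)-h\cdot w .
\]

\begin{lem}\label{lemB.1}
Let $(z,p,h)$ and $(y,\pi,h')$ solve \eqref{B.1}, with $y\in L^5_{loc}$. Then $z+y$ solves \eqref{B.1} with pressure $p+\pi$ and force $h+h'+\nabla\cdot(z\odot y)$, and $\mathcal D(z+y)=\mathcal D(z)$. Likewise $\mathcal D(z-y)=\mathcal D(z)$, where $z-y$ has pressure $p-\pi$ and force $h-h'-\nabla\cdot((z-y)\odot y)$.
\end{lem}

\noindent{\bf Proof}: We have $z\in L^{10/3}_{loc}$. So $z\otimes y$ and $y\otimes y$ lie in $L^2_{loc}$, and $|z||\nabla z||y|\in L^1_{loc}$. Mollifying the two equations and passing to the limit gives $\mathcal D(y)=0$ and
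\begin{multline*}
(\partial_t-\Delta)(z\cdot y)+2\nabla z:\nabla y+y\cdot(z\cdot\nabla)z+z\cdot\big(\nabla\cdot(y\otimes y)\big)\\
+\nabla\cdot(py+\pi z)=h\cdot y+h'\cdot z .
\end{multline*}
With $w=z+y$ we also have
\begin{multline*}
\nabla\cdot\Big(\frac{|w|^2}2w-\frac{|z|^2}2z-\frac{|y|^2}2y\Big)-w\cdot\big(\nabla\cdot(z\odot y)\big)\\
=y\cdot(z\cdot\nabla)z+z\cdot\big(\nabla\cdot(y\otimes y)\big).
\end{multline*}
Indeed, this holds for smooth solenoidal fields, and every term is stable under mollification by the integrability just noted. Adding these identities gives $\mathcal D(z+y)=\mathcal D(z)$. The last assertion follows on replacing $(y,\pi,h')$ by $(-y,-\pi,-h'+2\nabla\cdot(y\otimes y))$. \hfill$\Box$

\medskip
In Step 4 we used the following regularity criterion of Jia and \v Sver\'ak.

\begin{thm}[{\cite[Section 2]{JS14}}]\label{thmB.2}
For $m>5$ there are $\varepsilon_*,c_*>0$, depending only on $m$, with the following property. Let $D_1=B_1\times(-1,0)$, and let $y\in L^m(D_1)$ be solenoidal. Let $\psi\in V^2(D_1)$ and $p\in L^{3/2}(D_1)$ solve \eqref{B.1} with $h=-\nabla\cdot(y\odot\psi)$, and suppose that $\mathcal D(\psi)\le0$. If
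\[
\|\psi\|_{L^3(D_1)}+\|p\|_{L^{3/2}(D_1)}+\|y\|_{L^m(D_1)}\le\varepsilon_*,
\]
then $|\psi|\le c_*$ on $B_{1/2}\times(-\frac14,0)$.
\end{thm}

\end{document}
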